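\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\form}{\mathbf{a}}
\newcommand{\hilb}{\mathcal{H}_{\mathbf{a}}}
\newcommand{\core}{C_0^\infty(\Omega)}
\newcommand{\en}[1]{\|#1\|_{\mathbf{a}}}

\title{A short proof of the ground state alternative\\
for singular Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinchover and Tintarev proved that the quadratic form of a nonnegative
operator $L=-\nabla\cdot(A\nabla)+V$ on a domain has either a weighted
spectral gap or a null state, and that in the second case an inequality
of Poincar\'e type holds. We derive their theorem, in its full
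generality, from an orthogonal projection on a small ball and the local
Harnack inequality. The alternative reduces to whether one linear
functional is bounded, and the null state appears as the limit of a
Cauchy sequence. The proof does not use the Allegretto--Piepenbrink
theorem, Green functions, the ground state transform or compact
imbeddings.
\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.}
Primary 35J10; Secondary 35B09, 35J20.\\[1mm]
\noindent {\em Keywords.} Ground state, Harnack inequality, null
sequence, quadratic form.
\end{abstract}

\section{Introduction}

Consider the operator $L=-\nabla\cdot(A\nabla)+V$ on a domain
$\Omega\subset\R^d$, $d\ge1$. Here $A$ is a measurable, real symmetric
matrix function whose eigenvalues lie between two positive constants on
each compact subset of $\Omega$, and $V\in L^p_{loc}(\Omega;\R)$ with
$p>d/2$. (If $d=1$, it is understood that $p\ge1$, so that the form
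below is defined.) We put
\[
 \form(u,v):=\int_\Omega(A\nabla u\cdot\nabla v+Vuv)\,dx,
 \qquad \form[u]:=\form(u,u),
\]
and our standing hypothesis is that $\form[u]\ge0$ for all $u\in\core$.
All functions are real valued; the complex case follows by separating
real and imaginary parts.

\begin{definition}
A {\em null sequence} is a sequence $\{\varphi_k\}\subset\core$ with
$\form[\varphi_k]\to0$. A {\em null state} is a positive function which
is the limit in $L^2_{loc}(\Omega)$ of a null sequence.
\end{definition}

\begin{definition}
The form $\form$ has a {\em weighted spectral gap} if, for some positive
$W\in C(\Omega)$, one has $\int_\Omega Wu^2\,dx\le\form[u]$ for all
$u\in\core$.
\end{definition}

The purpose of this paper is to give a short proof of the following
result of Pinchover and Tintarev \cite[Theorem~1.4]{PT}.

\begin{theorem}\label{main}
Exactly one of the following holds: $\form$ has a weighted spectral gap,
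or $\form$ has a null state. If $\varphi$ is a null state, then there is
a positive $W\in C(\Omega)$ with the following property. For each
$\psi\in\core$ with $\int_\Omega\psi\varphi\,dx\ne0$ there is $C>0$ such
that
\begin{equation}\label{poinc}
 C^{-1}\int_\Omega Wu^2\,dx\le
 \form[u]+C\left|\int_\Omega\psi u\,dx\right|^2
 \qquad\forall u\in\core .
\end{equation}
The norms defined by the right hand side of \eqref{poinc} for different
such $\psi$ are equivalent.
\end{theorem}

The proof in \cite{PT} rests on criticality theory, including estimates
for the minimal Green function. A more direct proof, which applies also
to the $p$-Laplacian, was given in \cite{PT2}; for extensions to rough
coefficients see \cite{HPR,PP}. It begins with the
Allegretto--Piepenbrink theorem: a global positive solution is
constructed from Dirichlet problems on an exhaustion, by means of the
Harnack inequality and elliptic compactness. The form is then rewritten
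in terms of this solution (the ground state transform, or Picone
identity), a weakly convergent subsequence is extracted from a null
sequence, and its limit is identified. Inequality \eqref{poinc} is
obtained afterwards, by contradiction. There is also an abstract approach
through resolvents, excessive functions and extended forms, see
\cite{Sch} and the references therein. It works with measurable weights
and with convergence in measure, so that the local bounds in
Theorem~\ref{main} call for a further argument.

We proceed in the opposite order. We first prove \eqref{poinc} with the
indicator function of a ball $B_0$ in place of $\psi$, for every
nonnegative form. If the functional $u\mapsto\int_{B_0}u\,dx$ is bounded
with respect to $\form$, this inequality is a weighted spectral gap. If
it is not, the same inequality shows that a normalized null sequence is a
Cauchy sequence. Of the tools listed above we keep only the Harnack
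inequality on a ball, a local fact that holds whether or not $\form$ is
nonnegative.

The device behind our first lemma is to compare a nonnegative function
with its harmonic replacement. For energies without a potential, Elenius
and Kinnunen \cite[Lemma~7.5]{EK} used it to deduce the Poincar\'e
inequality on metric spaces from the Harnack inequality. It is also used
by Yang \cite[Propositions~2.1 and~2.3]{Y}, together with the splitting
of a function into positive and negative parts. Lemma~\ref{harn} is the
counterpart of their estimate for a form whose integrand changes sign.
The weight $W$ is assembled from local estimates as in
\cite[Lemma~3.1]{PT2}. The study of an energy space through the
continuity of local functionals goes back to Deny and Lions \cite{DL} and
is present in \cite{PT,We}. For related one-dimensional corrections of
the energy, see \cite[Section~4.8]{FOT} and \cite[Section~5.2]{KPP}. What
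we add is the observation that these devices suffice for the whole of
Theorem~\ref{main}.

The proof is contained in Sections~\ref{prelim} and~\ref{alt}.
Section~\ref{growth}, which is not needed for it, recovers two companion
results of \cite{PT}. One is the locally uniform approximation of the
null state. To state the other, let $\hilb(\Omega)$ be the completion of
$\core$ with respect to $\form[\,\cdot\,]^{1/2}$. A positive solution
$\varphi$ of $Lu=0$ in $\Omega$ is a {\em ground state} if it has minimal
growth in the following sense. Whenever $K\subset\Omega$ is compact with
nonempty interior, and $v$ is a positive solution in $\Omega\setminus K$,
continuous up to $\partial K$, with $\varphi\le v$ on $\partial K$, one
has $\varphi\le v$ in $\Omega\setminus K$.

\begin{theorem}[{\cite[Theorem~1.5]{PT}}]\label{equiv}
The following are equivalent.

(i) $\form$ has a weighted spectral gap.

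(ii) $\hilb(\Omega)$ imbeds continuously into $L^2_{loc}(\Omega)$.

(iii) $\hilb(\Omega)$ imbeds continuously into $\mathcal{D}'(\Omega)$.

(iv) $L$ has no ground state in $\Omega$.
\end{theorem}

Since a nonnegative operator always has positive solutions \cite{Ag},
condition (iv) is what is called {\em subcriticality} in \cite{PT}.

\section{Preliminary results}\label{prelim}

We write $\en{u}:=\form[u]^{1/2}$, $\|u\|_B:=\|u\|_{L^2(B)}$ and
$u_\pm:=\max\{\pm u,0\}$. The Lebesgue measure of $E$ is $|E|$, and $2B$
is the open ball with the same center as $B$ and twice the radius.
Solutions are always weak solutions.

Let $H^1_c(\Omega)$ be the space of $H^1$-functions with compact support
in $\Omega$. By the H\"older and Sobolev inequalities, $\form$ is
$H^1$-continuous on functions supported in a fixed compact set. Hence, by
mollification, $\form$ is nonnegative on $H^1_c(\Omega)$, and so it
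satisfies the Cauchy--Schwarz inequality there. Since
$\form[u]=\form[u_+]+\form[u_-]$, we also have
\begin{equation}\label{parts}
 \en{u_\pm}\le\en{u}\qquad\forall u\in H^1_c(\Omega).
\end{equation}

Call an open ball $B$ {\em small} if $2B\Subset\Omega$ and, for some $C$,
\begin{equation}\label{coerc}
 \|w\|_{H^1(2B)}\le C\en{w}\qquad\forall w\in H^1_0(2B).
\end{equation}
Every point of $\Omega$ is the center of a small ball. Indeed, if $B$ has
radius $r$, then the H\"older and Sobolev inequalities give
\[
 \int|V|w^2\,dx\le C_{d,p}\,r^{2-d/p}\|V\|_{L^p(2B)}\int|\nabla w|^2\,dx
 \qquad\forall w\in H^1_0(2B),
\]
and $2-d/p>0$. As $\Omega$ is connected, any two small balls are joined
by a finite {\em chain} of small balls, each of which meets the next.

The only result of elliptic theory needed for Theorem~\ref{main} is the
Harnack inequality (\cite{Se}, \cite[Theorem~3.14]{MZ}): if
$2B\Subset\Omega$, then there is $C$ such that every nonnegative solution
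$h\in H^1(2B)$ of $Lh=0$ in $2B$ satisfies%
\footnote{For $d=1$ this is elementary. At a zero of $h\ge0$ the
continuous function $Ah'$ vanishes too, so that $h\equiv0$ by uniqueness
for the initial value problem. The constant is uniform because the space
of solutions is two-dimensional.}
\begin{equation}\label{harnack}
 \operatorname*{ess\,sup}_B h\le C\operatorname*{ess\,inf}_B h .
\end{equation}
The next lemma extends it to all nonnegative functions, with an error
controlled by the energy.

\begin{lemma}\label{harn}
For each small ball $B$ there is $C_B>0$ such that
\begin{equation}\label{key}
 |E|\,\|v\|_B\le C_B\left(\en{v}+\int_E v\,dx\right)
\end{equation}
for all nonnegative $v\in H^1_c(\Omega)$ and all measurable $E\subset B$.
\end{lemma}

\begin{proof}
By \eqref{coerc}, $H^1_0(2B)$ is a Hilbert space with scalar product
$\form$. Let $w$ be the orthogonal projection of $v$ onto it, that is,
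the element given by the Riesz theorem for which $h:=v-w$ satisfies
\[
 \form(h,\eta)=0\qquad\forall\eta\in H^1_0(2B).
\]
Then $\en{w}\le\en{v}$, and $Lh=0$ in $2B$. Since $v\ge0$, we have
$0\le h_-\le w_+$, and so $h_-\in H^1_0(2B)$. Therefore
$\form[h_-]=-\form(h,h_-)=0$, and $h\ge0$ by \eqref{coerc}. Now
\eqref{harnack} gives
\[
 |E|\,\|h\|_B\le C\int_E h\,dx .
\]
Replacing $h$ by $v=h+w$ changes each side by at most
$C'\|w\|_B\le C''\en{v}$, with constants independent of $v$ and $E$.
\end{proof}

From now on we fix a small ball $B_0$ and put
\[
 \ell(u):=\int_{B_0}u\,dx .
\]

\begin{lemma}\label{weight}
There is a positive $W\in C(\Omega)$ such that
\begin{equation}\label{global}
 \|u\|_W:=\left(\int_\Omega Wu^2\,dx\right)^{1/2}\le\en{u}+|\ell(u)|
 \qquad\forall u\in H^1_c(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a small ball and let $E\subset B$ have positive measure. We
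claim that
\begin{equation}\label{local}
 \|u\|_B\le C_{B,E}\left(\en{u}+\left|\int_E u\,dx\right|\right)
 \qquad\forall u\in H^1_c(\Omega).
\end{equation}
Changing the sign of $u$ if necessary, we may assume that $u_-$ vanishes
on a subset of $B$ of measure at least $|B|/2$. By \eqref{parts} and
Lemma~\ref{harn}, applied to $u_-$ and this subset,
$\|u_-\|_B\le C\en{u}$. It follows that
$\int_Eu_+\,dx\le|\int_Eu\,dx|+C'\en{u}$. Lemma~\ref{harn}, applied to
$u_+$ and $E$, now bounds $\|u_+\|_B$, and \eqref{local} is proved.

By \eqref{local}, an estimate of the form
\begin{equation}\label{chain}
 \|u\|_B\le C\,(\en{u}+|\ell(u)|)\qquad\forall u\in H^1_c(\Omega)
\end{equation}
holds for $B=B_0$, and passes from a small ball $B'$ to any small ball
$B$ that meets it (take $E=B\cap B'$). So it holds for every small ball.
Cover $\Omega$ by small balls $B_1,B_2,\dots$, and let $C_j\ge1$ be the
corresponding constants in \eqref{chain}. Choose continuous functions
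$\chi_j:\Omega\to[0,1]$ with $\{\chi_j>0\}=B_j$. Then
$W:=\sum_{j\ge1}2^{-j}C_j^{-2}\chi_j$ is positive and continuous, and
satisfies \eqref{global}.
\end{proof}

\section{The alternative and the Poincar\'e inequality}\label{alt}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
A weighted spectral gap forces every null sequence to tend to $0$ in
$L^2_{loc}(\Omega)$, so the two possibilities exclude each other. If
$|\ell(u)|\le M\en{u}$ on $\core$ for some $M$, then \eqref{global} is a
weighted spectral gap, with weight $(1+M)^{-2}W$.

Suppose that there is no such $M$. Then there are $\varphi_k\in\core$
with
\[
 \ell(\varphi_k)=1,\qquad\en{\varphi_k}\to0 .
\]
By \eqref{global},
$\|\varphi_k-\varphi_j\|_W\le\en{\varphi_k}+\en{\varphi_j}$. Hence
$\varphi_k$ converges in $L^2(\Omega,W\,dx)$, and so in
$L^2_{loc}(\Omega)$, to a function $\varphi$ with $\ell(\varphi)=1$.

To see that $\varphi$ is positive, take $v=(\varphi_k)_+$ in \eqref{key}
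and let $k\to\infty$. By \eqref{parts} we obtain
$|E|\,\|\varphi_+\|_B\le C_B\int_E\varphi_+\,dx$ for all measurable
$E\subset B$, that is,
\[
 \varphi_+\ge C_B^{-1}\|\varphi_+\|_B\qquad\text{a.e.\ in }B.
\]
Thus on each small ball either $\operatorname{ess\,inf}\varphi>0$, or
$\varphi\le0$ a.e. The former holds on $B_0$, and hence, along chains, on
every small ball. So $\varphi$ is a null state.

Next, apply \eqref{global} to $u-\ell(u)\varphi_k$, on which $\ell$
vanishes. In the limit,
\begin{equation}\label{dist}
 \|u-\ell(u)\varphi\|_W\le\en{u}\qquad\forall u\in H^1_c(\Omega).
\end{equation}
In particular, if $\en{u_k}\to0$ and $u_k\to f$ in $L^2_{loc}(\Omega)$,
then $f=\ell(f)\varphi$. Every null state is therefore a positive
multiple of $\varphi$, and it suffices to prove the remaining assertions
for $\varphi$. For $\psi\in\core$, \eqref{dist} and the Cauchy--Schwarz
inequality give
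\[
 \left|\int_\Omega\psi u\,dx-\ell(u)\int_\Omega\psi\varphi\,dx\right|
 \le\|\psi/W\|_W\,\en{u}.
\]
If $\int_\Omega\psi\varphi\,dx\ne0$, this shows that
$\en{u}+|\int_\Omega\psi u\,dx|$ is equivalent to $\en{u}+|\ell(u)|$. The
latter does not depend on $\psi$, and it dominates $\|u\|_W$ by
\eqref{global}. This proves both the equivalence of the norms and
\eqref{poinc}.
\end{proof}

\section{Locally uniform convergence and minimal growth}\label{growth}

In this section we use two more classical local facts about solutions of
$Lu=f$ in $\Omega$, where $0\le f\in\core$. Such solutions are continuous
\cite[Theorem~4.11]{MZ}. By the weak Harnack inequality
\cite[Theorem~3.13]{MZ}, a nonnegative one is either positive everywhere
or identically zero (the strong minimum principle). For $d=1$ both are
elementary properties of linear ordinary differential equations.

We also need the following estimate, valid on each small ball $B$:
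\begin{equation}\label{H1}
 \|u\|_{H^1(B)}\le C\,(\en{u}+\|u\|_{2B})
 \qquad\forall u\in H^1_c(\Omega).
\end{equation}
To prove it, write $u=h+w$ as in the proof of Lemma~\ref{harn}, so that
$\|w\|_{H^1(2B)}\le C\en{u}$. Let $\chi\in C_0^\infty(2B)$ equal $1$ on
$B$. Since $\form(h,\chi^2h)=0$, we have
$\form[\chi h]=\int h^2A\nabla\chi\cdot\nabla\chi\,dx$. So
$\|h\|_{H^1(B)}\le C\|h\|_{2B}$ by \eqref{coerc}, and \eqref{H1} follows.

The next statement corresponds to \cite[Theorem~4.2]{PT}, where one point
of $\Omega$ is excluded from the convergence.

\begin{proposition}\label{unif}
A null state $\varphi$ is a continuous positive solution of $Lu=0$ in
$\Omega$, and some null sequence converges to $\varphi$ locally uniformly
in $\Omega$.
\end{proposition}

\begin{proof}
Let $\{\varphi_k\}$ be a null sequence tending to $\varphi$ in
$L^2_{loc}(\Omega)$. By \eqref{H1} it converges in $H^1_{loc}(\Omega)$.
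Hence $\form(\varphi,\eta)=\lim\form(\varphi_k,\eta)=0$ for all
$\eta\in\core$. So $\varphi$ is a solution, and it is continuous and
everywhere positive.

Given a compact $K\subset\Omega$ and $\varepsilon>0$, take $\chi\in\core$
equal to $1$ on $K$. The function $\varphi_k+\chi(\varphi-\varphi_k)$ is
continuous, belongs to $H^1_c(\Omega)$ and equals $\varphi$ on $K$, and
its energy tends to $0$ as $k\to\infty$. Fixing a large $k$ and
mollifying, we get $u\in\core$ with
$\en{u}+\max_K|u-\varphi|<\varepsilon$. It remains to let $K$ exhaust
$\Omega$ and $\varepsilon\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{equiv}}]
Assume (i). By \eqref{H1}, the inclusion of $\core$ extends to a
continuous map $\hilb(\Omega)\to H^1_{loc}(\Omega)$. An element of its
kernel is $\form$-orthogonal to $\core$, and so is zero. This gives (ii),
which implies (iii). If (i) fails, then Theorem~\ref{main} provides a
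sequence that tends to $0$ in $\hilb(\Omega)$ but not in
$\mathcal{D}'(\Omega)$, so (iii) fails.

To prove that (iv) implies (i), we show that a null state $\varphi$ is a
ground state. Let $K$ and $v$ be as in the definition of minimal growth,
let $\{u_k\}$ be the null sequence of Proposition~\ref{unif}, and fix
$0<\theta<1$. Put $w_k:=(\theta u_k-v)_+$ in $\Omega\setminus K$ and
$w_k:=0$ on $K$. For large $k$ we have $\theta u_k<v$ near $\partial K$,
so $w_k\in H^1_c(\Omega\setminus K)$ and
\[
 \form[w_k]=\form(\theta u_k-v,w_k)=\theta\,\form(u_k,w_k)
 \le\en{u_k}\en{w_k}.
\]
Thus $\en{w_k}\to0$. By \eqref{dist}, the locally uniform limit of $w_k$
is a multiple of $\varphi$. This limit vanishes on $K$, so it is zero.
Hence $\theta\varphi\le v$ in $\Omega\setminus K$, and we let
$\theta\to1$.

Finally, assume (i), and suppose that $\varphi$ is a ground state. Take a
compact $K\subset\Omega$ with nonempty interior, and a nonzero
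$f\in\core$ with $f\ge0$ and support in $K$. By (i), the functional
$J(u):=\form[u]-2\int_\Omega fu\,dx$ is bounded below on $H^1_c(\Omega)$.
Since $J(|u|)\le J(u)$, it has a nonnegative minimizing sequence, which
is Cauchy for $\en{\cdot}$ by the parallelogram law. By (i) and
\eqref{H1}, this sequence converges in $H^1_{loc}(\Omega)$ to a solution
$g\ge0$ of $Lg=f$. The function $g$ is continuous and positive. Let
$t:=\max_K\varphi/g>0$. Then $tg-\varphi$ is nonnegative on $K$, hence on
$\Omega$ by minimal growth, and it vanishes at a point of $K$. As
$L(tg-\varphi)=tf\not\equiv0$, this contradicts the strong minimum
principle. So (i) implies (iv).
\end{proof}

\end{document}
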